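# A short proof of consistency and asymptotic normality for structural nested models in continuous time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lok [(2008) *Ann. Statist.* **36** 1464–1507] proved that structural nested models in continuous time give consistent and asymptotically normal estimators without rank preservation. This article gives a simpler, self-contained proof under weaker conditions. The main step is unbiasedness of the estimating equations. We obtain it in a few lines, because an integral against the treatment martingale over a time interval is a function of the history at the end of that interval. The limit theory then needs only the law of large numbers, the central limit theorem and Brouwer's fixed point theorem. We also give a short proof of Lok's accompanying martingale theorem.

*AMS subject classifications.* Primary 62P10; secondary 62F12, 60G44.

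*Key words and phrases.* Counterfactuals, counting processes, g-estimation, time-dependent confounding.

## 1. Introduction

In an observational study, treatment responds to the condition of the patient, and that condition responds to earlier treatment. Robins (1992, 1998) developed structural nested models to estimate treatment effects in spite of this feedback. Let $Y^{(t)}$ be the outcome had treatment been stopped at time $t$. The model turns the observed outcome into a variable $X(t)$ with the same distribution as $Y^{(t)}$, given the history up to $t$. Without unmeasured confounding, $Y^{(t)}$ says nothing further about a treatment change at $t$. The model is fitted by asking the same of $X(t)$.

Lok (2008) justified this procedure in continuous time. Her main result, Theorem 10.2, is that the estimators are consistent and asymptotically normal. Its substance lies in her Theorem 8.5, that the estimating equations are unbiased. Her Theorem 9.2 adds that they are martingales. The difficulty is that $X$ and $Y^{(\cdot)}$ agree in distribution only at one fixed time after another, whereas an estimating equation involves the whole path.

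Lok treats the treatment counting process and its compensator separately. For the first she enumerates the jump times and places each in a grid. For the second she uses Riemann sums, which require a left-continuous intensity. The weight function is discretized in both. The martingale theorem uses, in addition, continuity and measurability of the flow of a differential equation, with the measurability proof given in Lok (2001). The limit theory is taken from results on empirical processes in van der Vaart (1998).

We know of no other proof in this generality. Lok (2017) proves that $X$ mimics $Y^{(\cdot)}$ and refers to the 2008 article for estimation. Zhang, Joffe and Small (2011) work with a deterministic model. Yang (2018) and Yang, Pieper and Cools (2020) state no unmeasured confounding for a single counterfactual that does not vary with $t$, so no counterfactual path enters that assumption.

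In this article the treatment martingale is kept whole, and neither the weight nor the intensity is discretized. We only round up the time at which the outcome is evaluated (Section 5). For the martingale theorem, explicit Picard iterates take the place of the flow (Section 6). The limit theory is proved directly, without empirical processes and without using Section 6 (Section 7). No result of Lok's is used in the proofs. Two clauses in the printed statement of her Theorem 10.2 need a qualification in order to be true; see the Appendix.

The devices are classical. Rounding time upward is familiar from the proof of the optional sampling theorem, and Lok already evaluates the outcome at right endpoints in the jump part of her argument. Lemma 5.2 could also be derived from the theory of optional projections [Dellacherie and Meyer (1982), Chapter VI], which we do not need. Section 7 uses the covering argument of Wald (1949) and Huber (1967) and the fixed point argument of Aitchison and Silvey (1958).

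## 2. Setting and notation

Patients are independent and identically distributed, and $P_n$ denotes the average over $n$ of them. For each we observe a real outcome $Y$ and a cadlag process $Z$ of covariates and treatment on a finite interval $[0,\tau]$. The counterfactual outcomes $Y^{(t)}$ are random variables on the same probability space. Write

$$\overline Z_t=(Z(s):s\le t),\qquad \mathcal F_t=\sigma(\overline Z_t),\qquad \mathcal G_t=\sigma\bigl(\overline Z_t,(Y^{(s)}:s\le t)\bigr).$$

Treatment changes are recorded by an $(\mathcal F_t)$-adapted counting process $N$ with $N(0)=0$. We take $N$ univariate. In the multivariate case one argues for each component and adds the estimating functions.

The symbol $\int_s^u$ denotes a pathwise Lebesgue–Stieltjes integral over $(s,u]$. We use the standard fact that a function which is measurable in one argument and continuous in a second, Euclidean, argument is jointly measurable.

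## 3. No unmeasured confounding

**Assumption 3.1** (Intensity process). $EN(\tau)<\infty$, and there is an $(\mathcal F_t)$-predictable process $\lambda\ge0$ such that $M(t)=N(t)-\int_0^t\lambda(s)\,ds$ is an $(\mathcal F_t)$-martingale.

**Assumption 3.2** (Regular counterfactual paths). The paths of $Y^{(\cdot)}$ are cadlag.

**Assumption 3.3** (No unmeasured confounding). $M$ is also a $(\mathcal G_t)$-martingale.

**Assumption 3.4** (No instantaneous treatment effect). Almost surely, $N$ and $Y^{(\cdot)}$ have no jump time in common.

These are Assumptions 4.1–4.3 and 8.4 of Lok (2008), except that $\lambda$ need not be bounded or left-continuous.

The total variation of $M$ is at most $S=N(\tau)+\int_0^\tau\lambda(t)\,dt$, and $ES=2EN(\tau)<\infty$. We use Assumption 3.3 in the usual form

$$E\int_0^\tau H(t)\,dN(t)=E\int_0^\tau H(t)\lambda(t)\,dt \tag{1}$$

for $(\mathcal G_t)$-predictable $H$ that is bounded or nonnegative. Indeed, the two sides define finite measures. By the martingale property they agree on the sets $(s,u]\times A$ with $A\in\mathcal G_s$, which form a $\pi$-system generating the predictable $\sigma$-algebra on $(0,\tau]\times\Omega$.

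## 4. Mimicking counterfactual outcomes

A structural nested model describes the treatment effect by an infinitesimal shift-function $D_t(y)=D(y,t;\overline Z_t)$. The process $X$ is the continuous solution of $X'(t)=D_t(X(t))$ with $X(\tau)=Y$, so that

$$X(s)=X(t)-\int_s^tD_r(X(r))\,dr,\qquad s\le t. \tag{2}$$

Equation (2) is used only in Section 6. Elsewhere we need just the continuity of $X$ and the following property, which is a hypothesis of each of Lok's three theorems.

**Assumption 4.1** (Mimicking). For each fixed $u\in[0,\tau]$, the pairs $(X(u),\overline Z_u)$ and $(Y^{(u)},\overline Z_u)$ have the same distribution.

Suppose that $G(y)$ is $\mathcal F_u$-measurable for each $y$, continuous in $y$, and dominated by an integrable variable. Then $G$ is a measurable function of $(y,\overline Z_u)$, so Assumption 4.1 gives

$$E\,G(X(u))=E\,G(Y^{(u)}). \tag{3}$$

## 5. Unbiased estimating equations

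The estimating equations are built from weights $h_t(y)=h_t(y,\omega)$, defined for $t\in(0,\tau]$ and $y\in\mathbb R$.

**Restriction 5.1.** The weight $h$ is bounded by a constant, is $(\mathcal F_t)$-predictable for each $y$, and is continuous in $y$ for each $(t,\omega)$.

Lok's Restriction 8.1 asks for bounded measurable weights $h_t(y,\overline Z_{t-})$ such that $h_t(y)\to h_{t_0}(y_0)$ as $t\uparrow t_0$ and $y\to y_0$. These are covered. Taking $y=y_0$ shows that they are left-continuous, hence predictable. Letting $t\uparrow t_0$ first shows that they are continuous in $y$.

The following lemma carries the mimicking property from fixed times to integrals.

**Lemma 5.2.** *Under Assumptions 3.1, 3.2 and 4.1, every $h$ as in Restriction 5.1 satisfies*

$$E\int_0^\tau h_t(X(t))\,dM(t)=E\int_0^\tau h_t(Y^{(t)})\,dM(t).$$

**Proof.** For $s<u$, the integral $G(y)=\int_s^uh_t(y)\,dM(t)$ is $\mathcal F_u$-measurable, continuous in $y$, and dominated by $\|h\|_\infty S$. Apply (3) to each of the intervals $(s,u]=((j-1)\tau/m,\,j\tau/m]$, $j=1,\dots,m$, and add. With $t_m=(\tau/m)\lceil mt/\tau\rceil$, the result is

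$$E\int_0^\tau h_t(X(t_m))\,dM(t)=E\int_0^\tau h_t(Y^{(t_m)})\,dM(t).$$

As $m\to\infty$, $t_m$ tends to $t$ from the right. Both $X$ and $Y^{(\cdot)}$ are right-continuous, so the integrands converge for every $(t,\omega)$. They are uniformly bounded and $ES<\infty$, so dominated convergence finishes the proof. $\square$

**Theorem 5.3** (Unbiasedness). *Under Assumptions 3.1–3.4 and 4.1, every $h$ as in Restriction 5.1 satisfies*

$$E\int_0^\tau h_t(X(t))\,\bigl(dN(t)-\lambda(t)\,dt\bigr)=0.$$

**Proof.** By Lemma 5.2 we may replace $X(t)$ by $Y^{(t)}$. We may then replace $Y^{(t)}$ by $Y^{(t-)}$, because the times at which they differ form a countable set that almost surely contains no jump of $N$. Since $Y^{(t-)}$ is left-continuous and $(\mathcal G_t)$-adapted, $h_t(Y^{(t-)})$ is $(\mathcal G_t)$-predictable, and (1) applies. $\square$

This contains Theorem 8.5 of Lok (2008). The weight may depend on model parameters, since only its value at the true parameters enters.

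## 6. A martingale result for $X(t)$

We next show that knowing $X(t)$ does not change the intensity of treatment.

**Assumption 6.1** (Regularity of $D$). For each $y$, the process $D_t(y)$ is $(\mathcal F_t)$-progressively measurable. For each $\omega$ there are finite $C=C(\omega)$ and $L=L(\omega)$ such that $|D_t(y)|\le C$ and $|D_t(y)-D_t(z)|\le L|y-z|$ for all $t,y,z$.

Both inequalities are part of Lok's Assumption 9.1. She also assumes that $Z$ has finitely many jumps and that $D$ is continuous on each interval $[t_1,t_2)$ between them. The adapted process $D_t(y)$ is then right-continuous, hence progressively measurable. The next theorem therefore contains her Theorem 9.2.

**Theorem 6.2.** *Under Assumptions 3.1–3.4, 4.1 and 6.1, the $\sigma$-algebras $\mathcal H_t=\sigma(\overline Z_t,X(t))$ form a filtration. The process $N$ has intensity $\lambda$ with respect to this filtration and to its usual augmentation.*

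Like Lok, we apply unbiasedness to a weight that recovers $X(s)$ from $X(t)$. It is enough to recover it approximately.

**Proof.** For $s\le t$, define the Picard iterates

$$\phi_0(s,t,y)=y,\qquad \phi_{k+1}(s,t,y)=y-\int_s^tD_r(\phi_k(r,t,y))\,dr.$$

By induction, $\phi_k(s,t,y)$ is $\mathcal F_t$-measurable (Fubini's theorem) and continuous in $(s,t,y)$ (bounded convergence). Induction with (2) also gives

$$|\phi_k(s,t,X(t))-X(s)|\le \frac{CL^k(t-s)^{k+1}}{(k+1)!}\longrightarrow0. \tag{4}$$

In particular $X(s)$ is $\mathcal H_t$-measurable, so $(\mathcal H_t)$ is a filtration.

Fix $s<u$, a set $A\in\mathcal F_s$ and a bounded continuous function $f$. The weight

$$h_t(y)=1_A\,1_{(s,u]}(t)\,f(\phi_k(s,t,y))$$

is bounded, adapted, left-continuous in $t$ and continuous in $y$. Apply Theorem 5.3 to it and let $k\to\infty$. By (4) and dominated convergence,

$$E\bigl[1_A\,f(X(s))\,(M(u)-M(s))\bigr]=0.$$

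The variables $1_Af(X(s))$ are closed under multiplication and generate $\mathcal H_s$. By the monotone class theorem, $M$ is an $(\mathcal H_t)$-martingale.

If $A\in\bigcap_{v>s}\mathcal H_v$, then $E[1_A(M(u)-M(v))]=0$ for $s<v<u$. We may let $v\downarrow s$, since $M$ is right-continuous and dominated by $S$. Adding null sets changes nothing, so $M$ is a martingale for the augmentation too. Finally, $\lambda$ remains predictable in any larger filtration. $\square$

## 7. Consistency and asymptotic normality

Let $\lambda_\theta$ and $D_\psi$ be correctly specified models, and let $X_\psi$ be computed from $D_\psi$ as in Section 4. Write $\beta=(\theta,\psi)\in\mathbb R^d$. At the true value $\beta_0$ we have $\lambda_{\theta_0}=\lambda$ and $X_{\psi_0}=X$. Given weights $h_t^\beta(y)$ with values in $\mathbb R^d$, put

$$g_\beta=\int_0^\tau h^\beta_t(X_\psi(t))\,\bigl(dN(t)-\lambda_\theta(t)\,dt\bigr),\qquad \Psi_n(\beta)=P_ng_\beta,\qquad \Psi(\beta)=Eg_\beta.$$

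As this notation presupposes, the integrands are measurable in $(t,\omega)$ for each $\beta$.

**Restriction 7.1.**

(a) The components of $h^{\beta_0}$ satisfy Restriction 5.1. For each $(t,\omega)$, the maps
$$(\beta,y)\mapsto h_t^\beta(y),\qquad \theta\mapsto\lambda_\theta(t),\qquad \psi\mapsto X_\psi(t)$$
are continuous. The first two are bounded by a constant not depending on $(t,\omega)$.

(b) For $\beta$ in an open ball $U$ centered at $\beta_0$, the three maps are differentiable, with derivatives bounded by a constant not depending on $(t,\omega)$.

Part (a) follows from Lok's hypotheses for consistency, and part (b) from her hypotheses for normality. Her Restriction 10.1(e) is not needed. A dot denotes the derivative with respect to $\beta$.

**Theorem 7.2** (Consistency and asymptotic normality). *Suppose that Assumptions 3.1–3.4 and 4.1 and Restriction 7.1(a) hold. Then $\Psi(\beta_0)=0$. Let $K$ be a compact parameter set in which $\beta_0$ is the only zero of $\Psi$.*

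(i) *Every sequence of estimators $\hat\beta_n\in K$ with $\Psi_n(\hat\beta_n)=o_P(1)$ converges to $\beta_0$ in probability.*

(ii) *If Restriction 7.1(b) also holds, then $\Psi$ is differentiable on $U$ with derivative $E\dot g_\beta$. This derivative is continuous if those in Restriction 7.1(b) are.*

(iii) *Suppose in addition that $V_0=E\dot g_{\beta_0}$ is nonsingular, and let $B$ be any sufficiently small closed ball centered at $\beta_0$. With probability tending to one, $\Psi_n$ has a zero in $B$. There are estimators in $B$ with $\Psi_n(\hat\beta_n)=o_P(n^{-1/2})$, and all estimators in $K\cup B$ with this property satisfy*

$$\sqrt n(\hat\beta_n-\beta_0)\rightsquigarrow\mathcal N\bigl(0,\,V_0^{-1}W_0(V_0^{-1})^\top\bigr),\qquad W_0=E\,g_{\beta_0}g_{\beta_0}^\top.$$

In the usual case that $\beta_0$ is interior to $K$, we have $K\cup B=K$ for small $B$.

**Proof.** Theorem 5.3 gives $\Psi(\beta_0)=0$. Put $T=N(\tau)+\tau$, and let $c$ be a sufficiently large constant. The integrands $h_t^\beta(X_\psi(t))$ and $h_t^\beta(X_\psi(t))\lambda_\theta(t)$ are bounded and continuous in $\beta$. Hence $|g_\beta|\le cT$ and $g_\beta$ is continuous in $\beta$. Continuity also makes the suprema below measurable.

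(i) Let $b\in K$ with $b\ne\beta_0$. By dominated convergence, $b$ has a neighborhood $O$ in $K$ with $E\sup_{\beta\in O}|g_\beta-g_b|<|\Psi(b)|$. In the inequality

$$\inf_{\beta\in O}|\Psi_n(\beta)|\ge|\Psi_n(b)|-P_n\sup_{\beta\in O}|g_\beta-g_b|,$$

the right side converges to a positive constant by the law of large numbers. For $\varepsilon>0$, finitely many such neighborhoods cover $\{\beta\in K:|\beta-\beta_0|\ge\varepsilon\}$. So there is an $\eta>0$ such that

$$P\bigl(|\Psi_n(\beta)|\ge\eta\text{ for all }\beta\in K\text{ with }|\beta-\beta_0|\ge\varepsilon\bigr)\to1. \tag{5}$$

This proves (i).

(ii) On $U$ the two integrands have uniformly bounded derivatives. They are therefore uniformly Lipschitz, and $g_\beta$ is Lipschitz with constant $cT$. Dominated convergence allows differentiation under the integral and under the expectation. It also passes continuity of the derivatives on to $E\dot g_\beta$.

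(iii) Since $\lambda\le c$, equation (1) gives

$$EN(\tau)^2=E\int_0^\tau(2N(t-)+1)\,dN(t)\le c\tau\,(2EN(\tau)+1)<\infty.$$

Thus $W_0$ is finite, and the central limit theorem applies to $\sqrt n\,\Psi_n(\beta_0)$. Replacing $h$ by $V_0^{-1}h$, we may assume that $V_0=I$.

For $\delta$ smaller than the radius of $U$, let

$$R_\delta=\sup_{0<|\beta-\beta_0|\le\delta}\frac{|g_\beta-g_{\beta_0}-\dot g_{\beta_0}(\beta-\beta_0)|}{|\beta-\beta_0|}.$$

We have $R_\delta\le2cT$ and $R_\delta\downarrow0$ as $\delta\downarrow0$, so $ER_\delta\downarrow0$. For $|\beta-\beta_0|\le\delta$,

$$|\Psi_n(\beta)-\Psi_n(\beta_0)-(\beta-\beta_0)|\le\rho_n(\delta)\,|\beta-\beta_0|, \tag{6}$$

where $\rho_n(\delta)=P_nR_\delta+\|P_n\dot g_{\beta_0}-I\|$ tends to $ER_\delta$ almost surely. Let $B$ have any radius $\delta$ with $ER_\delta<1/2$. With probability tending to one,

$$\rho_n(\delta)\le1/2\qquad\text{and}\qquad|\Psi_n(\beta_0)|\le\delta/2.$$

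On this event, (6) shows that the continuous map $\beta\mapsto\beta-\Psi_n(\beta)$ sends $B$ into itself. By Brouwer's theorem, a continuous map of a closed Euclidean ball into itself has a fixed point. Here that point is a zero of $\Psi_n$. To obtain a measurable estimator, take the first point of a fixed dense sequence in $B$ at which $|\Psi_n|<1/n$, or the first point of the sequence if there is none.

Now let $\hat\beta_n\in K\cup B$ satisfy $\Psi_n(\hat\beta_n)=o_P(n^{-1/2})$. By (5) and (6), with probability tending to one, $\hat\beta_n\in B$ and

$$|\hat\beta_n-\beta_0|\le2\,|\Psi_n(\hat\beta_n)-\Psi_n(\beta_0)|.$$

Hence $\hat\beta_n-\beta_0=O_P(n^{-1/2})$. With probability tending to one, (6) therefore applies at $\hat\beta_n$ with any fixed $\delta$, however small. Since $ER_\delta\downarrow0$, its left side is $o_P(n^{-1/2})$. That is,

$$\sqrt n(\hat\beta_n-\beta_0)=-\sqrt n\,\Psi_n(\beta_0)+o_P(1),$$

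and the central limit theorem completes the proof. $\square$

## 8. Discussion and extensions

The rounded integrands in Lemma 5.2 look slightly into the future and are not predictable. This does no harm, because the lemma uses only that $M$ is adapted and has integrable variation. Predictability is needed after the limit has been taken, and not before. This is why the jumps and the compensator can be treated together.

The proof also isolates the role of Assumption 3.4. Without it, Lemma 5.2 and (1) give the exact bias

$$E\int_0^\tau h_t(X(t))\,dM(t)=E\int_0^\tau\bigl\{h_t(Y^{(t)})-h_t(Y^{(t-)})\bigr\}\,dN(t).$$

Continuity and boundedness of the weight can be removed from Theorem 5.3. Let $\mathcal P$ be the $(\mathcal F_t)$-predictable $\sigma$-algebra. The maps $h\mapsto E\int_0^\tau h_t(X(t))\,dN(t)$ and $h\mapsto E\int_0^\tau h_t(X(t))\lambda(t)\,dt$ define finite measures on $\mathcal P\otimes\mathcal B(\mathbb R)$. By the theorem they agree on products of a bounded predictable process and a bounded continuous function of $y$, so they are equal. Every $\mathcal P\otimes\mathcal B(\mathbb R)$-measurable weight with $E\int_0^\tau|h_t(X(t))|\lambda(t)\,dt<\infty$ thus gives an unbiased equation. For bounded survival times this covers the Weibull equations in Example 8.6 of Lok (2008), without the truncation used there.

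## Appendix: Two clauses in the original statement

Theorem 7.2 makes explicit two conditions that the printed statement of Theorem 10.2 in Lok (2008) leaves out. Neither can be omitted.

*The accuracy of almost zeros.* That statement defines almost zeros by $\Psi_n(\hat\beta_n)=o_P(1)$ and uses the same term in its normality clause. There it must mean $o_P(n^{-1/2})$, as required by Theorem 5.21 of van der Vaart (1998), on which the original proof relies. Indeed, for a fixed $v\ne0$, the sequence $\hat\beta_n=\beta_0+n^{-1/4}v$ has $\Psi_n(\hat\beta_n)=o_P(1)$ by (6), while $\sqrt n(\hat\beta_n-\beta_0)$ diverges.

*Continuous differentiability.* That statement asserts that $\Psi$ is continuously differentiable, although $\lambda_\theta$ and $X_\psi$ are only said to have bounded derivatives. Take a smooth model with scalar $\theta$, $\theta_0=0$, nonsingular $V_0$, and $h$ not depending on $\theta$. Reparametrize it by replacing $\lambda_\theta$ with $\lambda_{q(\theta)}$, where

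$$q(\theta)=4\theta+\theta^2\sin(1/\theta),\qquad q(0)=0.$$

Since $1\le q'\le7$, the hypotheses are preserved. But $q'$ is discontinuous at $0$, and hence so is the derivative of the new $\Psi$. The assertion holds when the derivatives are continuous, by Theorem 7.2(ii). Consistency, existence and asymptotic normality were proved above without that condition.
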